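\documentclass[12pt]{article}
\usepackage{amsfonts}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\title{On Estimating the Spectral Density\\ of an Ergodic Time Series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that no estimator of the spectral density is consistent for all stationary ergodic time series, and we find the exact size of the obstruction. The asymptotic $L^1$ error of the smoothed periodogram is almost surely at most twice the variance of the zero entropy part of the series. No estimator that is consistent for hidden Markov chains satisfies a better bound, even on mixing white noises.
\end{abstract}

\section{Introduction and Statement of Results}

By a \emph{series} we mean a real stationary process $X=\{X_t\}_{t\in\mathbb Z}$ with mean zero and finite variance, and we write $X_s^t=(X_s,\dots,X_t)$. Let $\mu$ be normalized Lebesgue measure on the circle $\mathbb R/2\pi\mathbb Z$ and let $\|\cdot\|_1$ be the norm of $L^1(\mu)$. The series has spectral density $f$ if
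$$
EX_0X_k=\int e^{ik\lambda}f(\lambda)\,d\mu(\lambda)\qquad\mbox{for all } k,
$$
and it is \emph{white} if $f\equiv1$. An \emph{estimator} is a sequence of Borel maps $g_n:\mathbb R^n\to L^1(\mu)$. It is \emph{consistent} for $X$ if
$$
\|g_n(X_1^n)-f\|_1\to0\quad\mbox{in probability.}
$$
The standard estimator is the smoothed periodogram
$$
\hat f_n(\lambda)=\int_{\mathbb R} I_n(\lambda-b_nu)\,W(u)\,du,
\qquad
I_n(\lambda)=\frac1n\Big|\sum_{t=1}^nX_te^{-it\lambda}\Big|^2 .
$$
Here the kernel $W$ is any probability density on $\mathbb R$ and the bandwidths $b_n>0$ satisfy
\begin{equation}\label{band}
b_n\to0,\qquad nb_n\to\infty .
\end{equation}
The estimators of Bartlett, Daniell and Parzen have this form.

One path of an ergodic series determines every autocovariance, and hence $f$. Is there an estimator that is consistent for every ergodic series with a spectral density? The corresponding question for the marginal probability density was answered in the negative by Adams and Nobel (1998). For the spectral density the question has, as far as we know, remained open. Unlike the marginal question, it is nontrivial already for two-valued series.

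The known consistency theorems restrict the dependence quantitatively. Parzen (1957) imposed an integrability condition on fourth order moment functions. Shao and Wu (2007), Liu and Wu (2010) and Wu and Zaffaroni (2018) treated short range dependent causal functions of i.i.d.\ variables, for which they obtained pointwise and uniform results. Assuming only ergodicity and that $X_0$ is orthogonal to the remote past, Peligrad and Wu (2010) found the limit law of the unsmoothed periodogram at almost every frequency. Bj\"orklund (2026) proved Fourier central limit theorems for random measures of completely positive entropy and gave a counterexample of zero entropy. On the negative side, P\"otscher (2002) gave minimax lower bounds for estimating $f$ at a point. Such bounds do not exclude consistency for each fixed series.

The answer depends on the following quantity.

\bigskip\noindent
{\bf Definition:} Let $\Pi$ be the Pinsker $\sigma$-field of $X$, that is, the largest shift invariant sub-$\sigma$-field of $\sigma(X)$ on which the shift has entropy zero. The \emph{deterministic variance} of $X$ is
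$$
v(X)=E\big[E(X_0\,|\,\Pi)^2\big].
$$

\noindent
We use $\Pi$ through the following theorem of Rokhlin and Sinai (1961). Let $T$ be an invertible measure preserving map of a standard probability space, and consider increasing filtrations ${\cal F}_t=T^{-t}{\cal F}_0$ which generate the whole $\sigma$-field. Then $\Pi\subseteq\bigcap_t{\cal F}_t$ for each of them, with equality for at least one. In particular $\Pi$ lies in the tail $\sigma$-field $\bigcap_t\sigma(X_{-\infty}^t)$.

\begin{example}
We have $v(X)=0$ for every strongly mixing series in the sense of Rosenblatt, whatever the rate, and for every series satisfying the condition of Peligrad and Wu. The same holds for every series that is a stationary function, causal or not, of an i.i.d.\ sequence. Long memory and infinite fourth moments are allowed.
\end{example}

\begin{example}
Let $\alpha$ be irrational, let $x,y$ be independent and uniform on $[0,1]$, and put $X_t=\sqrt2\cos 2\pi\big(y+tx+t(t-1)\alpha/2\big)$. This series is ergodic and white, but it has entropy zero, so $v(X)=1$. Thus $v(X)$ is not determined by $f$.
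\end{example}

Our first result needs no assumption beyond ergodicity and finite variance.

\begin{theorem}\label{upper}
Let $X$ be an ergodic series with spectral density $f$. With probability one, simultaneously for all kernels $W$ and all bandwidths satisfying (\ref{band}),
$$
\limsup_{n\to\infty}\|\hat f_n-f\|_1\le 2v(X).
$$
\end{theorem}

\begin{corollary}
The smoothed periodogram is almost surely $L^1$ consistent for every ergodic series with $v(X)=0$.
\end{corollary}

\begin{remark}
The proof shows that a series with $v(X)=0$ has a spectral density. The corollary is a spectral counterpart of the theorem of Devroye (1983) on kernel density estimates from i.i.d.\ data. The exceptional null set does not depend on the bandwidths, so these may be chosen from the data in any way that respects (\ref{band}).
\end{remark}

Our main result says that the bound $2v(X)$ cannot be improved by changing the estimator. A \emph{hidden Markov chain} will mean a function of a stationary, irreducible, aperiodic Markov chain with finitely many states. A series is \emph{mixing} if $P(A\cap T^{-t}B)\to P(A)P(B)$ for all events $A,B$, where $T$ is the shift.

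\begin{theorem}\label{lower}
Let $0<v\le1$ and ${\cal X}=\{\pm\sqrt v\pm\sqrt{1-v}\}$. Suppose that the estimator $g_n$ is consistent for every centered ${\cal X}$-valued hidden Markov chain with finitely many nonzero autocovariances. Then there are a mixing, white, ${\cal X}$-valued series $X$ with $v(X)=v$ and a set $S\subseteq\mathbb N$ of upper density one such that
$$
\|g_n(X_1^n)-1\|_1\to 2v\quad\mbox{in probability as $n\to\infty$ in $S$.}
$$
\end{theorem}

For $v=1$ the $X_t$ are pairwise independent fair signs, and the error $2$ is the largest possible distance between spectral densities of total mass one.

\begin{corollary}\label{none}
No estimator is consistent for all ergodic series that have a spectral density. There is none even for the mixing $\pm1$-valued series with finitely many nonzero autocovariances.
\end{corollary}

\begin{remark}
Corollary \ref{none} remains true if consistency means that $g_n(\lambda)\to f(\lambda)$ in probability for almost every $\lambda$. Given such an estimator, let $h_n=\min(g_n^+,c_n)$, where $c_n\le\infty$ is the largest level for which $\int h_n\,d\mu\le1$. A $\pm1$-valued series has $\int f\,d\mu=1$. For $0<c<\mathop{\rm ess\,sup}f$ the functions $\min(g_n^+,c)$ tend to $\min(f,c)$ in $L^1$, in probability, so $P(c_n\ge c)\to1$. Hence $\|h_n-f\|_1\le2\int(f-h_n)^+d\mu\to0$ in probability, which Corollary \ref{none} forbids.
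\end{remark}

Finally we consider the linear prediction error
$$
\sigma^2(X)=\inf_{p,\,a_1,\dots,a_p}E\Big(X_0-\sum_{k=1}^pa_kX_{-k}\Big)^2=\exp\int\log f\,d\mu ,
$$
where the second equality is the Szeg\H{o}--Kolmogorov formula. Its estimation goes back to Davis and Jones (1968) and Hannan and Nicholls (1977). For this functional even $v(X)=0$ is not enough.

\begin{theorem}\label{pred}
Let $s_n:\mathbb R^n\to\mathbb R$ be Borel maps. Suppose that $s_n(Y_1^n)\to\sigma^2(Y)$ in probability whenever the series $Y$ is a stationary function of an i.i.d.\ sequence and has a spectral density bounded away from zero and infinity. Then there is a series $X$, also a stationary function of an i.i.d.\ sequence, such that $\sigma^2(X)\ge1/2$ and $s_n(X_1^n)\to0$ in probability along a subsequence.
\end{theorem}

The functions in Theorem \ref{pred} depend on both the past and the future of the i.i.d.\ sequence. We make no claim about causal functions.

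In Theorems \ref{lower} and \ref{pred} we pass back and forth between two kinds of processes, each time nearly preserving the finite-dimensional law on which the estimator has already committed itself. This scheme is due to Bailey (1976) and Ornstein and Weiss (1990), and we use it in the total variation form of Morvai and Weiss (2005). Yao (2026) has a recent impossibility theorem of the same type for testing independence. In Theorem \ref{lower} the new task is to hide a nearly singular spectrum inside an exactly white series while keeping the limit mixing. The sign patterns we use are those of the generalized Morse sequences of Keane (1968). Preserving mixing by approximations that are uniform in the lag is the idea behind the metric of Tikhonov (2007). The splitting off of the remote past in the proof of Theorem \ref{upper} is as in Peligrad and Wu (2010).

\section{Proofs}

For real sequences $x,y$ put $|x|_n^2=n^{-1}\sum_{t=1}^nx_t^2$ and
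$$
c_n(k)=\frac1n\sum_{t:\ 1\le t\le n,\ 1\le t-k\le n}x_ty_{t-k},
\qquad
I_n(x,y)(\lambda)={\rm Re}\sum_kc_n(k)e^{-ik\lambda}.
$$
The form $I_n(x,y)$ is symmetric and bilinear, and $I_n(X,X)$ is the periodogram. The Cauchy--Schwarz inequality and Parseval's identity give $\|I_n(x,y)\|_1\le|x|_n|y|_n$. Therefore
\begin{equation}\label{cont}
\|I_n(x,y)-I_n(x',y')\|_1\le|x-x'|_n|y|_n+|x'|_n|y-y'|_n .
\end{equation}
Let $S_nh(\lambda)=\int h(\lambda-b_nu)W(u)\,du$. The operator $S_n$ is a positive contraction of $L^1(\mu)$ which preserves integrals. It multiplies $e^{-ik\lambda}$ by $w(kb_n)$, where $w(x)=\int e^{ixu}W(u)\,du$.

The first lemma controls any $o(n)$ sample covariances at once.

\begin{lemma}\label{net}
Let $\{{\cal G}_t\}$ be a filtration and $m\ge1$. Let $D_t$ be ${\cal G}_t$-measurable with $|D_t|\le1$ and $E(D_t|{\cal G}_{t-m})=0$. Let $|Y_t|\le1$, and let $J\subseteq\mathbb Z$ be such that $Y_{t-k}$ is ${\cal G}_{t-m}$-measurable for all $t$ and all $k\in J$. Form $c_n(k)$ from $x=D$, $y=Y$, and put
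$$
\Lambda_n(K)=\sup\Big|\sum_ku_kc_n(k)\Big| ,
$$
the supremum being over complex $(u_k)$ supported in $J\cap[-K,K]$ with $\sup_\lambda|\sum_ku_ke^{ik\lambda}|\le1$. Then, with probability one, $\Lambda_n(K_n)\to0$ for every sequence $K_n=o(n)$.
\end{lemma}
{\bf Proof:}
Fix a real admissible $u$ and let $A_t=\sum_ku_kY_{t-k}1_{\{1\le t-k\le n\}}$. This variable is ${\cal G}_{t-m}$-measurable, and $\sum_tA_t^2\le n$ by Parseval's identity. Split
$$
\Sigma=n\sum_ku_kc_n(k)=\sum_{t=1}^nD_tA_t
$$
into $\Sigma_1+\dots+\Sigma_m$ according to the residue of $t$ modulo $m$. Hoeffding's lemma gives
$$
E\big(\exp(sD_tA_t-s^2A_t^2/2)\,\big|\,{\cal G}_{t-m}\big)\le1 .
$$
Successive conditioning within a residue class, together with $\sum_tA_t^2\le n$, yields $Ee^{s\Sigma_r}\le e^{s^2n/2}$. By convexity $Ee^{s\Sigma/m}\le e^{s^2n/2}$. With $s=\epsilon/m$ we get
$$
P(\Sigma\ge\epsilon n)\le\exp\big(-\epsilon^2n/(2m^2)\big).
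$$

The real admissible $u$ form the unit ball of a normed space of dimension at most $2K+1$. By comparison of volumes this ball contains a $1/2$-net of at most $5^{2K+1}$ points. The norm of a linear functional is at most twice its maximum on the net. The real and imaginary parts of a complex admissible $u$ are admissible, which costs another factor two. Thus
$$
P\big(\Lambda_n(K)\ge4\epsilon\big)\le5^{2K+1}\exp\big(-\epsilon^2n/(2m^2)\big).
$$
For $K=\lfloor\epsilon^2n/(8m^2\log5)\rfloor$ this is summable in $n$. Apply the Borel--Cantelli lemma for every rational $\epsilon>0$ and note that $\Lambda_n(K)$ increases with $K$. This proves Lemma \ref{net}.

\begin{lemma}\label{bounded}
Let $D$ be a bounded ergodic series, adapted to $\{{\cal G}_t\}$, with $E(D_t|{\cal G}_{t-m})=0$. Its spectral density is $f_D(\lambda)=\sum_{|k|<m}E(D_0D_k)e^{-ik\lambda}$. Let the variables $H_t$ be uniformly bounded and $\bigcap_s{\cal G}_s$-measurable. With probability one, for all $W$ and all $b_n$ satisfying (\ref{band}),
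$$
\|S_nI_n(D,H)\|_1\to0\qquad\mbox{and}\qquad\|S_nI_n(D,D)-f_D\|_1\to0 .
$$
\end{lemma}
{\bf Proof:}
We may assume $|D_t|,|H_t|\le1$. Replacing $W$ by $W'$ then changes either smoothed function by at most $\int|W-W'|$ in $L^1(\mu)$. Convolution with Fej\'er kernels approximates $W$ in $L^1(\mathbb R)$ by probability densities with compactly supported Fourier transforms. So we may also assume that $w(kb_n)=0$ for $|k|>K_n$, where $K_n=o(n)$.

Let $\psi$ be a function on the circle with $|\psi|\le1$ and Fourier coefficients $a_k=\int\psi e^{-ik\lambda}d\mu$. Then
\begin{equation}\label{test}
\Big|\sum_{|k|\le K_n}a_kw(kb_n)e^{ik\lambda}\Big|=\Big|\int\psi(\lambda+b_nu)W(u)\,du\Big|\le1 .
\end{equation}
Apply Lemma \ref{net} with $Y=H$ and $J=\mathbb Z$. By (\ref{test}),
$$
\Big|\int\psi(\lambda)\sum_kw(kb_n)c_n(k)e^{-ik\lambda}\,d\mu\Big|
=\Big|\sum_ka_kw(kb_n)c_n(k)\Big|\le\Lambda_n(K_n).
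$$
Taking the supremum over $\psi$ gives the first assertion.

Next apply Lemma \ref{net} with $Y=D$ and $J=\{k\ge m\}$. We have
$$
S_nI_n(D,D)(\lambda)=\sum_{|k|<m}w(kb_n)c_n(k)e^{-ik\lambda}+2\,{\rm Re}\,p_n(e^{-i\lambda}),
$$
where $p_n(z)=\sum_{k\ge m}w(kb_n)c_n(k)z^k$. The first sum tends to $f_D$ uniformly, by the ergodic theorem and $b_n\to0$. Suppose now that $a_k=0$ for $k<0$. Deleting the terms $0\le k<m$ from the polynomial in (\ref{test}) leaves a polynomial bounded by $m+1$. Hence
$$
\Big|\sum_{k\ge m}a_kw(kb_n)c_n(k)\Big|\le(m+1)\Lambda_n(K_n).
$$
By Lemma \ref{kolm} in the Appendix, $\int|p_n(e^{-i\lambda})|^{1/2}d\mu\to0$. So $S_nI_n(D,D)\to f_D$ in $\mu$-measure. These functions are nonnegative and their integrals $|D|_n^2$ tend to $\int f_D\,d\mu$, so Scheff\'e's lemma gives convergence in $L^1(\mu)$. None of the null sets used depends on $W$ or $b_n$. This proves Lemma \ref{bounded}.

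\bigskip\noindent
{\bf Proof of Theorem \ref{upper}:}
Realize $X$ on $\mathbb R^{\mathbb Z}$, so that $X_t=X_0\circ T^t$. Take a generating filtration ${\cal F}_t=T^{-t}{\cal F}_0$ with $\bigcap_t{\cal F}_t=\Pi$. Put
$$
V_t=E(X_t|\Pi),\qquad U_t=X_t-V_t .
$$
Let $\eta_j=X_01_{\{|X_0|\le j\}}$ and define
$$
D^{(j)}_t=\big(E(\eta_j|{\cal F}_j)-E(\eta_j|{\cal F}_{-j})\big)\circ T^t,
\qquad
H^{(j)}_t=E(\eta_j|\Pi)\circ T^t .
$$
By martingale convergence, $D_0^{(j)}\to U_0$ and $H_0^{(j)}\to V_0$ in the norm $\|\cdot\|_2$ of $L^2(P)$. Lemma \ref{bounded} applies to each pair $(D^{(j)},H^{(j)})$ with ${\cal G}_t={\cal F}_{t+j}$ and $m=2j$.

The expected periodogram of a series converges weakly to its spectral measure. Taking expectations in (\ref{cont}) therefore shows that the spectral measures of $U$ and $D^{(j)}$ differ in norm by at most
$$
\|U_0-D^{(j)}_0\|_2\big(\|U_0\|_2+\|D_0^{(j)}\|_2\big).
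$$
So $U$ has a spectral density $f_U$, the $L^1$ limit of $f_{D^{(j)}}$.

By the ergodic theorem, almost surely $|U-D^{(j)}|_n\to\|U_0-D_0^{(j)}\|_2$ for every $j$, and likewise for $V-H^{(j)}$, $U$, $V$ and $D^{(j)}$. Combine (\ref{cont}) with Lemma \ref{bounded}, letting first $n$ and then $j$ tend to infinity. This gives $S_nI_n(U,U)\to f_U$ and $S_nI_n(U,V)\to0$ in $L^1(\mu)$. By bilinearity,
$$
\|\hat f_n-f_U-S_nI_n(V,V)\|_1\to0 ,
$$
on an event of probability one that does not depend on $W$ or $b_n$.

Since $EU_sV_t=0$ for all $s,t$, the function $f_V=f-f_U$ is the spectral density of $V$. Both $\|f_V\|_1$ and the limit of $\|S_nI_n(V,V)\|_1=|V|_n^2$ equal $v(X)$. The triangle inequality now proves Theorem \ref{upper}.

\bigskip
We turn to the negative results. Let $\Delta(P,Q)=\sup_A|P(A)-Q(A)|$. For random vectors, $\Delta$ denotes this distance between their laws. Let ${\cal H}$ be the class of $\pm1$-valued hidden Markov chains $Z$ such that $Z$ and $-Z$ have the same law. Let $P_t^N(Z)$ be the law of the pair of windows $(Z_1^N,Z_{t+1}^{t+N})$.

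\bigskip\noindent
{\bf Definition:} Let $A$ be a random word in $\{-1,1\}^{\ell+1}$ with the same law as $-A$. Cut $\mathbb Z$ into intervals by a stationary renewal process whose gaps are $\ell$ or $\ell+1$, each with probability $1/2$. Fill the intervals with independent copies of $A$, independent of the cuts, omitting the last letter in intervals of length $\ell$. The resulting series is the \emph{concatenation} $C(A)$.

\bigskip
The word in the current interval and the position in it form an irreducible finite Markov chain. It is aperiodic because $\ell$ and $\ell+1$ are coprime. Hence $C(A)\in{\cal H}$. A given site occupies a specified position in an interval of specified length with probability $1/(2\ell+1)$. In particular it starts an interval with probability less than $1/\ell$. Letters in different intervals are uncorrelated, so $C(A)$ has spectral density
\begin{equation}\label{spec}
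\frac1{2\ell+1}\left(E\Big|\sum_{t=1}^{\ell}A_te^{-it\lambda}\Big|^2+E\Big|\sum_{t=1}^{\ell+1}A_te^{-it\lambda}\Big|^2\right).
\end{equation}

The next lemma is one step of the construction. It is essential that the family $\{Y^\theta\}$ is fixed before $M$ is chosen.

\begin{lemma}\label{step}
Let $Z\in{\cal H}$ be white, $N\ge1$ and $0<\delta<1$. There is a finite family $Y^\theta\in{\cal H}$, $\theta\in\Theta$, whose spectral densities $f_\theta$ are trigonometric polynomials satisfying
\begin{equation}\label{sing}
\frac1{|\Theta|}\sum_{\theta}\int\sqrt{f_\theta}\,d\mu\le\delta^2 ,
\end{equation}
such that for every $M\ge1$ there is a white $Z'\in{\cal H}$ with the following properties.
\begin{itemize}
\item[(a)] The law of $(Z')_1^M$ is within $\delta$, in the distance $\Delta$, of the average over $\theta$ of the laws of $(Y^\theta)_1^M$.
\item[(b)] $\Delta\big(P_t^N(Z'),P_t^N(Z)\big)\le\delta$ for all $t\ge0$.
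\end{itemize}
\end{lemma}
{\bf Proof:}
We may assume $N\ge2$. Let $r$ be even and $R=2^r$. For $\varepsilon\in\{-1,1\}^r$ and $0\le h<R$ with binary expansion $h=\sum_{a<r}h_a2^a$, put $s_h=\prod_a\varepsilon_a^{h_a}$. Then
$$
\rho_\varepsilon(x):=\frac1R\Big|\sum_{h=0}^{R-1}s_he^{-ihx}\Big|^2=\prod_{a=0}^{r-1}\big(1+\varepsilon_a\cos2^ax\big).
$$
The average of $\rho_\varepsilon(x)$ over $\varepsilon$ is $1$. The average of $\sqrt{\rho_\varepsilon(x)}$ is $\prod_a\kappa(2^ax)$, where
$$
\kappa(x)=\frac{\sqrt{1+\cos x}+\sqrt{1-\cos x}}2=\sqrt{\frac{1+|\sin x|}2}.
$$
Since $|\sin x|$ and $|\sin2x|$ are never both $1$, we have $q=\max_x\kappa(x)\kappa(2x)<1$. The product is at most $q^{r/2}$, and we fix $r$ so that $q^{r/2}\le\delta^2/2$.

Let $\pi$ be the law of $Z_1^N$. As $Z$ is mixing, there is an integer $t_0\ge N$ such that
\begin{equation}\label{mix}
\Delta\big(P_t^N(Z),\pi\otimes\pi\big)\le\delta/4\qquad\mbox{for }|t|\ge t_0 .
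\end{equation}
Choose an integer $L_0$ with
\begin{equation}\label{L0}
L_0^{-1/2}\le\frac{\delta^2}2,\qquad\frac{9N+(2R+3)t_0}{L_0}\le\frac\delta2 .
\end{equation}

Let $\Theta=\{L_0+1,\dots,2L_0\}\times\{-1,1\}^r$. For $\theta=(L,\varepsilon)$ let $B$ be a copy of $Z_1^L$, let $\zeta$ be an independent fair sign, and put
$$
Y^\theta=C\big((s_0B,s_1B,\dots,s_{R-1}B,\zeta)\big).
$$
Here $\ell=RL$. The letters of $B$ are uncorrelated, so (\ref{spec}) gives
$$
f_\theta(\lambda)=\frac{2RL\,\rho_\varepsilon(L\lambda)+1}{2RL+1}.
$$
Thus $\sqrt{f_\theta(\lambda)}\le\sqrt{\rho_\varepsilon(L\lambda)}+L_0^{-1/2}$, which implies (\ref{sing}). Also, the average of $f_\theta$ over $\Theta$ is identically $1$.

Given $M$, take an integer $Q\ge\max(L_0,M/\delta)$. Let $A'$ be the word $(Y^\theta)_1^{Q+1}$ with $\theta$ chosen uniformly from $\Theta$, and put $Z'=C(A')$. Because the $f_\theta$ average to $1$, the letters of $A'$ are uncorrelated. So $Z'$ is white by (\ref{spec}). Call the intervals of $C(A')$ \emph{epochs}. The sites $1,\dots,M$ lie in one epoch with probability at least $1-M/Q$, and each $Y^\theta$ is stationary. This gives (a).

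It remains to prove (b). Each epoch has its own $\theta$ and its own copy of $Y^\theta$. The intervals of that copy divide the epoch into \emph{rounds}. Each round is divided into \emph{cells}, which carry one block $s_hB$ or the letter $\zeta$. (Rounds and cells are truncated at the ends of an epoch.) A given site starts a cell with probability at most
$$
\frac{R+1}{RL_0}+\frac1Q\le\frac3{L_0}.
$$
Condition on the epochs, their values of $\theta$, and the renewal processes of their copies of $Y^\theta$. The blocks $B$ of distinct rounds are then independent segments of $Z$.

Suppose first that $t<t_0$. Except with probability at most $3(t_0+N)/L_0\le\delta$, the sites $1,\dots,t+N$ lie in one cell. They then carry a segment of $Z$ times a fixed sign. By stationarity and symmetry, the conditional law of the two windows is exactly $P_t^N(Z)$.

Suppose now that $t\ge t_0$. Except with probability at most $6N/L_0$, each of the two windows lies in a single cell. As $N\ge2$, these cells do not carry $\zeta$. Let $L$ be the block length in the epoch of site $1$. It is uniform on $L_0$ values, and for each $h\ge1$ at most $2t_0$ of these satisfy $|t-hL|<t_0$. Hence, except with probability at most $2Rt_0/L_0$,
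\begin{equation}\label{far}
|t-hL|\ge t_0\qquad\mbox{for all }0\le h<R .
\end{equation}
By (\ref{L0}) the two exceptional probabilities sum to at most $\delta/2$. Assume that neither exception occurs. If the windows lie in different rounds, their conditional law is $\pi\otimes\pi$. Otherwise they lie in one round, $h$ cells apart for some $0\le h<R$. Up to fixed signs they are then two windows of the same block $B$, at displacement $t-hL$. By (\ref{mix}), (\ref{far}) and the symmetry of $\pi$, their conditional law is within $\delta/4$ of $\pi\otimes\pi$. In both cases (\ref{mix}) shows that it is within $\delta/2$ of $P_t^N(Z)$. Averaging over the conditioning gives (b) and proves Lemma \ref{step}.

\bigskip\noindent
{\bf Proof of Theorem \ref{lower}:}
For a $\pm1$-valued series $Z$ write
$$
Z^*_t=\sqrt v\,Z_t+\sqrt{1-v}\,\xi_t ,
$$
where the $\xi_t$ are i.i.d.\ fair signs independent of $Z$. This operation does not increase $\Delta$, it preserves hidden Markov chains and mixing, and it turns a spectral density $f$ into $1-v+vf$. Fix one smoothed periodogram $\hat f_n$. By Theorem \ref{upper} it satisfies the hypothesis made on $g_n$. Below, $e_n$ stands for either of these two estimators.

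Put $\delta_j=2^{-j}$ and $N_1=1$, and let $Z^{(1)}$ consist of i.i.d.\ fair signs. Given a white $Z^{(j)}\in{\cal H}$ and an integer $N_j$, take the family $\{Y^\theta\}$ that Lemma \ref{step} provides for $Z^{(j)}$, $N_j$ and $\delta_j$. The family is finite, so there is $n_j\ge N_j$ such that
\begin{equation}\label{commit}
P\Big(\big\|e_n\big((Y^{\theta*})_1^n\big)-(1-v+vf_\theta)\big\|_1>\delta_j\Big)\le\delta_j
\end{equation}
for both estimators, all $\theta$ and all $n\ge n_j$. Put $N_{j+1}=(j+1)n_j$, and let $Z^{(j+1)}$ be the series $Z'$ of the lemma for $M=N_{j+1}$.

By (\ref{sing}) and Markov's inequality, all but a fraction $\delta_j$ of the $\theta$ satisfy $\int\sqrt{f_\theta}\,d\mu\le\delta_j$. For these $\theta$,
$$
2\ge\|f_\theta-1\|_1=2-2\int\min(f_\theta,1)\,d\mu\ge2-2\delta_j .
$$
Together with (\ref{commit}) and property (a), this shows that for $n_j\le n\le N_{j+1}$,
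\begin{equation}\label{fool}
P\Big(\Big|\,\big\|e_n\big((Z^{(j+1)*})_1^n\big)-1\big\|_1-2v\Big|>3\delta_j\Big)\le3\delta_j .
\end{equation}

Since $N_j\to\infty$, property (b) shows that the finite-dimensional laws of $Z^{(j)}$ converge. The limit is a white $\pm1$-valued series $Z$, and
\begin{equation}\label{limit}
\Delta\big(P_t^N(Z),P_t^N(Z^{(j)})\big)\le\sum_{i\ge j}\delta_i=2\delta_j
\qquad\mbox{for }N\le N_j,\ t\ge0 .
\end{equation}
Fix $N$ and let $\pi$ be the law of $Z_1^N$. Each $Z^{(j)}$ is mixing, so (\ref{limit}) gives
$$
\limsup_{t\to\infty}\Delta\big(P_t^N(Z),\pi\otimes\pi\big)\le6\delta_j
$$
for all large $j$. Thus $Z$ is mixing.

Let $X=Z^*$. It is mixing, white and ${\cal X}$-valued. By (\ref{limit}) at stage $j+1$, inequality (\ref{fool}) holds for $X$ with $4\delta_j$ on the right. Hence $\|e_n(X_1^n)-1\|_1\to2v$ in probability along
$$
S=\bigcup_j\{n:\ n_j\le n\le(j+1)n_j\},
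$$
a set of upper density one.

Finally we compute $v(X)$. The case $e_n=\hat f_n$ and Theorem \ref{upper} give $v(X)\ge v$. On the other hand $\xi_0$ is independent of $\sigma(X_{-\infty}^{-1})$, which contains $\Pi$. So $E(X_0|\Pi)=\sqrt v\,E(Z_0|\Pi)$ and $v(X)\le v$. This proves Theorem \ref{lower}.

\bigskip
For the last theorem, fix an array $\{\omega_{t,k}:t\in\mathbb Z,\ k\ge1\}$ of independent uniform variables. Let ${\cal B}$ consist of the series that are stationary functions of finitely many rows $\{\omega_{t,k}\}_{t\in\mathbb Z}$, have absolutely continuous finite-dimensional laws, and have a spectral density bounded away from zero and infinity. Unused rows supply independent randomness.

\begin{lemma}\label{notch}
Let $Z\in{\cal B}$, $N\ge1$ and $0<\delta<1$. There is $Y\in{\cal B}$ with $\sigma^2(Y)\le\delta$ and $\Delta(Y_1^N,Z_1^N)\le\delta$ such that for every $M\ge1$ some $Z'\in{\cal B}$ satisfies
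$$
\Delta\big((Z')_1^M,Y_1^M\big)\le\delta,\qquad\|Z_0'-Z_0\|_2\le\delta,\qquad\sigma^2(Z')\ge2^{-\delta}\sigma^2(Z).
$$
\end{lemma}
{\bf Proof:}
Let $G$ be an i.i.d.\ standard normal sequence independent of $Z$, and let $\tilde Z=Z+\tau G$. Its spectral density is $\tilde f=f_Z+\tau^2$. Since $Z_1^N$ has a density, we can fix $0<\tau\le\delta/2$ with $\Delta(\tilde Z_1^N,Z_1^N)\le\delta/2$.

Let $\Gamma$ be a short arc centered at frequency zero and let ${\cal L}$ be the linear filter with transfer function $1_\Gamma$. For $0<\epsilon<1$ put
$$
Y=\tilde Z-(1-\epsilon){\cal L}\tilde Z .
$$
Given $Z$, the vector $Y_1^N$ is Gaussian with means $Z_t-(1-\epsilon)({\cal L}Z)_t$ and covariances
$$
\tau^2\Big(1_{\{s=t\}}-(1-\epsilon^2)\int_\Gamma e^{i(s-t)\lambda}d\mu\Big).
$$
As $\mu(\Gamma)\to0$ we have $\|({\cal L}Z)_0\|_2\to0$. It follows that $\Delta(Y_1^N,\tilde Z_1^N)\to0$, uniformly in $\epsilon$. Fix $\Gamma$, with $0<\mu(\Gamma)<1$, so short that this distance is at most $\delta/2$ and
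$$
\|({\cal L}\tilde Z)_0\|_2\le\delta/2,\qquad(\delta/2)^{2\mu(\Gamma)}\ge2^{-\delta}.
$$
Then fix $\epsilon$ so small that $\sigma^2(Y)=\epsilon^{2\mu(\Gamma)}\sigma^2(\tilde Z)\le\delta$.

Given $M$, let $\{J_t\}$ be a stationary $\{0,1\}$-valued chain independent of $(Z,G)$, defined as follows. At each time it is redrawn with probability $\delta/(2M)$, and a draw equals $1$ with probability $p=1-\delta/2$. It is a stationary function of one unused row. Put
$$
Z'_t=\tilde Z_t-(1-\epsilon)J_t({\cal L}\tilde Z)_t .
$$
With probability at least $1-\delta$ we have $J_1=\dots=J_M=1$, and then $(Z')_1^M=Y_1^M$. Also $\|Z_0'-Z_0\|_2\le\tau+\delta/2\le\delta$.

The series $Z'$ is the sum of the mutually uncorrelated series
$$
\tilde Z-(1-\epsilon)p\,{\cal L}\tilde Z\qquad\mbox{and}\qquad-(1-\epsilon)(J-p)\,{\cal L}\tilde Z .
$$
Both have bounded spectral densities. The density of the first equals $\tilde f$ off $\Gamma$ and is at least $(\delta/2)^2\tilde f$ on $\Gamma$. Hence $f_{Z'}$ is bounded away from zero and infinity, and
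$$
\sigma^2(Z')\ge(\delta/2)^{2\mu(\Gamma)}\sigma^2(\tilde Z)\ge2^{-\delta}\sigma^2(Z).
$$

Given $(Z,J)$, the process $Z'$ is Gaussian. Its covariances are the inner products of the functions $\tau e^{it\lambda}\big(1-(1-\epsilon)J_t1_\Gamma(\lambda)\big)$, which are linearly independent already off $\Gamma$. So its finite-dimensional laws are absolutely continuous. The case $J\equiv1$ gives the same for $Y$. This proves Lemma \ref{notch}.

\bigskip\noindent
{\bf Proof of Theorem \ref{pred}:}
Let $\delta_j=2^{-j}$ and $N_1=1$, and let $Z^{(1)}$ be i.i.d.\ standard normal. Given $Z^{(j)}$ and $N_j$, take $Y$ from Lemma \ref{notch} with $\delta=\delta_j$. By hypothesis there is $N_{j+1}>N_j$ with
$$
P\big(|s_{N_{j+1}}(Y_1^{N_{j+1}})|>2\delta_j\big)\le\delta_j .
$$
Let $Z^{(j+1)}$ be the series $Z'$ of the lemma for $M=N_{j+1}$.

The variables $Z_t^{(j)}$ converge in $L^2(P)$. The limit $X$ is a stationary function of the i.i.d.\ sequence of columns of $\omega$. Every fixed finite linear predictor has mean squared error at least $\prod_j2^{-\delta_j}=1/2$ for each $Z^{(j)}$, and therefore also for $X$. So $\sigma^2(X)\ge1/2$.

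The $N_j$-dimensional laws of $Z^{(j)}$ and $Z^{(j+1)}$ are within $2\delta_j$ of each other. Hence the finite-dimensional laws converge in the distance $\Delta$, necessarily to those of $X$. Summing these bounds, the $N_{j+1}$-dimensional law of $X$ is within $2\delta_j$ of that of $Z^{(j+1)}$, and so within $3\delta_j$ of that of the series $Y$ of stage $j$. Consequently
$$
P\big(|s_{N_{j+1}}(X_1^{N_{j+1}})|>2\delta_j\big)\le4\delta_j .
$$
This proves Theorem \ref{pred}.

\section{Appendix}

The following is a form of the classical theorem of Kolmogorov and Smirnov on Cauchy integrals; see Duren (1970), Chapters 3 and 4. We include the short argument.

\begin{lemma}\label{kolm}
Let $p(z)=\sum_{k\ge0}p_kz^k$ be a polynomial such that
$$
\Big|\sum_{k\ge0}a_kp_k\Big|\le\epsilon\,\sup_\lambda\Big|\sum_{k\ge0}a_ke^{ik\lambda}\Big|
$$
for every finitely supported complex sequence $(a_k)$. Then $\int|p(e^{i\lambda})|^{1/2}d\mu\le6\sqrt\epsilon$.
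\end{lemma}
{\bf Proof:}
By the Hahn--Banach and Riesz representation theorems there is a complex measure $\nu$ on the circle, of norm at most $\epsilon$, with $\int e^{ik\lambda}d\nu=p_k$ for all $k\ge0$. Write $\nu=\nu_1-\nu_2+i\nu_3-i\nu_4$ with positive measures of mass at most $\epsilon$. In the open unit disc we then have $p=F_1-F_2+iF_3-iF_4$, where
$$
F_j(z)=\int\frac{d\nu_j(\lambda)}{1-ze^{i\lambda}} .
$$
If $\nu_j\ne0$, then $F_j$ has positive real part, so its principal square root is analytic and $|F_j|^{1/2}\le\sqrt2\,{\rm Re}\,F_j^{1/2}$. By the mean value property,
$$
\int|F_j(re^{i\lambda})|^{1/2}d\mu\le\sqrt{2F_j(0)}\le\sqrt{2\epsilon}\qquad(0<r<1).
$$
Sum over $j$, using the subadditivity of the square root, and let $r\to1$. Since $4\sqrt2<6$, this proves Lemma \ref{kolm}.

\end{document}
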